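\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\NS}{\mathrm{NS}}
\DeclareMathOperator{\otp}{otp}

\begin{document}

\title[Supercompactness and projections of NS]{A counting proof of Cox's characterization of supercompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox~\cite{Cox} showed that $\kappa$ is supercompact exactly when the nonstationary ideal canonically projects to short extenders with critical point $\kappa$ and arbitrarily large length. We give an elementary proof, in which the supercompactness measures are obtained from the pigeonhole principle and Fodor's Lemma. The proof requires neither Burke's universality theorem nor Magidor's characterization of supercompactness. We also observe that the theorem remains true if the extenders are not required to be short.
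\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Burke~\cite{Burke}, every normal ideal is a canonical projection of the nonstationary ideal, NS, restricted to a suitable stationary set. Cox used the systems of filters of Audrito-Steila~\cite{AS} to pose the corresponding problem for extenders, and found that the answer is governed by supercompactness:

\begin{theorem}[Cox~\cite{Cox}, Theorem 4.2]\label{thm_Cox}
An uncountable cardinal $\kappa$ is supercompact if and only if, for a proper class of $\lambda$, some short $(\kappa,\lambda)$-extender is a canonical projection of NS.
\end{theorem}

Cox derives the forward direction from Burke's theorem. For the converse he passes to an elementary substructure $M$ of $H_{\lambda^+}$ that is ``good'' for the extender. He shows that the extender derived from the inverse collapsing map belongs to the transitive collapse of $M$, and factors that map through the resulting internal ultrapower. A bound on the critical point of the factor map then implies that the collapse computes certain power sets correctly. Supercompactness follows by a theorem of Magidor~\cite{Magidor}, in the form given by Viale~\cite{Viale}.

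This note proves Theorem \ref{thm_Cox} directly from the definitions. The new step is Lemma \ref{lem_Guess}, which replaces the analysis of the internal ultrapower by counting. Each $M$ in the stationary set lists subsets of $M\cap\mu$, indexed by $M\cap\lambda$, and repeats an entry only after it has run out of subsets. The extender makes almost all of these lists agree with a single list of $\lambda$ subsets of $\mu$. If $|\lambda|>2^\mu$ then that list has a repetition, so almost every $M$ has run out of subsets. One application of Fodor's Lemma now produces a supercompactness measure. No elementary substructure is taken and no ultrapower is formed.

The remaining ideas are borrowed. The conclusion of Lemma \ref{lem_Guess} is a combinatorial form of the power set correctness that Cox aims for, and is a version of Viale's $0$-guessing property~\cite{Viale}. The passage from there to a measure follows Magidor's derivation of supercompactness from ineffability~\cite{Magidor}. The stationary set in the forward direction is a version of the set of good structures used in Foreman-Magidor~\cite{FM}, \cite{Burke} and \cite{Cox}. What we need of these arguments takes a few lines and is proved in full.

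Section \ref{sec_Proj} gives the definitions. Section \ref{sec_Proof} proves Theorem \ref{thm_Cox}, recovers Cox's corollary about strong cardinals, and removes the shortness hypothesis. The other results of \cite{Cox}, on generic embeddings and $\omega$-cofinal towers, are independent of Theorem \ref{thm_Cox} and are not treated here.

We follow Kanamori~\cite{Kanamori} for large cardinals. Thus $\kappa$ is \textbf{$\boldsymbol{\theta}$-supercompact} iff $\wp_\kappa(\theta)$ carries a normal, fine, $\kappa$-complete ultrafilter; equivalently, iff there is an elementary $j:V\to N$ with critical point $\kappa$ such that $j(\kappa)>\theta$ and $N$ is transitive and closed under $\theta$-sequences. A set $S\subseteq\wp(Z)$ is \textbf{stationary} in $\wp(Z)$ iff each $f:[Z]^{<\omega}\to Z$ has a closure point in $S$; in that case $Z=\bigcup S$. A statement holds for \textbf{almost all} $M\in S$ iff the exceptions are nonstationary in $\wp(Z)$. The sets that contain almost all $M\in S$ form the filter dual to $\NS\restriction S$. We use only its two basic properties (see Section 1.2 of \cite{AS}):
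\begin{itemize}
 \item \textbf{Fineness.} Each $z\in Z$ belongs to almost all $M$.
 \item \textbf{Normality.} If each of the statements $P_z$ ($z\in Z$) holds for almost all $M$, then almost all $M$ satisfy $P_z$ for every $z\in M$. Equivalently (Fodor's Lemma), a choice function on a stationary set is constant on a stationary subset.
\end{itemize}

\section{Extenders as projections of NS}\label{sec_Proj}

For a set $M$, let $\pi_M$ be the collapsing map of its ordinals:
\[
\pi_M(\alpha):=\otp(M\cap\alpha)\qquad\text{for each ordinal }\alpha\in M.
\]
For $a\in[\lambda]^{<\omega}$ let $O_a:=\{\pi_M\restriction a \ : \ M\subseteq\lambda\}$, where $\pi_M\restriction a$ has domain $a\cap M$.

We represent extenders as in \cite{AS} and \cite{Cox}. Suppose $j:V\to N$ is a definable elementary embedding with critical point $\kappa$, and $\lambda>\kappa$ is an ordinal contained in the transitivized wellfounded part of $N$. The \textbf{$\boldsymbol{(\kappa,\lambda)}$-extender derived from $\boldsymbol{j}$} is the sequence $\vec F=\langle F_a \ : \ a\in[\lambda]^{<\omega}\rangle$ of ultrafilters
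\begin{equation}\label{eq_Derived}
F_a:=\big\{D\subseteq O_a \ : \ (j\restriction a)^{-1}\in j(D)\big\}.
\end{equation}
Replacing each function by its range gives the traditional presentation, in which a set $A$ has measure one iff $a\in j(A)$. Every $(\kappa,\lambda)$-extender has the form \eqref{eq_Derived}, since it is derived from its own ultrapower map; we do not assume that this ultrapower is wellfounded. The extender is \textbf{short} iff every $F_a$ concentrates on functions into $\kappa$, that is, iff $\theta<j(\kappa)$ for all $\theta<\lambda$.

For extenders, Definition 2.6 of \cite{Cox} reads as follows.

\begin{definition}\label{def_Proj}
Let $\vec F$ be a $(\kappa,\lambda)$-extender, and let $S$ be a stationary set whose union is transitive and includes $\lambda$. Then $\NS\restriction S$ \textbf{canonically projects to $\boldsymbol{\vec F}$} iff for all $a\in[\lambda]^{<\omega}$ and $D\subseteq O_a$,
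\begin{equation}\label{eq_Proj}
D\in F_a\iff \pi_M\restriction a\in D\text{ for almost all }M\in S.
\end{equation}
If there is such an $S$, then $\vec F$ is a \textbf{canonical projection of NS}.
\end{definition}

\begin{observation}\label{obs_Basic}
Suppose $\NS\restriction S$ canonically projects to the $(\kappa,\lambda)$-extender derived from $j$.
\begin{enumerate}
 \item\label{item_Decide} For $a\in[\lambda]^{<\omega}$, each property of $\pi_M\restriction a$ either holds for almost all $M\in S$ or fails for almost all $M\in S$.
 \item\label{item_Ordinal} If $\gamma<\kappa$, then $\gamma\subseteq M$ for almost all $M\in S$.
 \item\label{item_Small} If $\theta<\lambda$ and $\theta<j(\kappa)$, then $|M\cap\theta|<\kappa$ for almost all $M\in S$.
\end{enumerate}
\end{observation}
\begin{proof}
Part \ref{item_Decide} holds because $F_a$ is an ultrafilter. For the other two parts apply \eqref{eq_Derived} and \eqref{eq_Proj} to singletons. Since $\gamma=j(\gamma)$, almost all $M$ satisfy $\pi_M(\gamma)=\gamma$. By normality, for almost all $M$ the map $\pi_M$ is the identity on $M\cap\kappa$, so that $M\cap\kappa$ is an ordinal. Part \ref{item_Ordinal} follows by fineness. Similarly, $\theta<j(\kappa)$ gives $\pi_M(\theta)<\kappa$ for almost all $M$, which is part \ref{item_Small}.
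\end{proof}

\section{Supercompactness by counting}\label{sec_Proof}

\begin{lemma}\label{lem_Guess}
Suppose $\NS\restriction S$ canonically projects to a $(\kappa,\lambda)$-extender, and $\mu$ is a cardinal with $2^\mu<|\lambda|$. Then there are sets $X_\xi\subseteq\mu$, for $\xi<\lambda$, such that almost all $M\in S$ satisfy
\[
\wp(M\cap\mu)=\{X_\xi\cap M \ : \ \xi\in M\cap\lambda\}.
\]
\end{lemma}
\begin{proof}
For each $\alpha\le\mu$ fix a list $\langle e(\alpha,\beta) \ : \ \beta<\lambda\rangle$ that first enumerates $\wp(\alpha)$ without repetitions and is then constantly $\emptyset$. By fineness we may assume that $\mu\in M$ for all $M\in S$. For $M\in S$ and $\xi\in M\cap\lambda$, set
\[
x^M_\xi:=\big\{\eta\in M\cap\mu \ : \ \pi_M(\eta)\in e\big(\pi_M(\mu),\pi_M(\xi)\big)\big\}.
\]
The map $\pi_M$ carries $M\cap\mu$ bijectively onto $\alpha:=\pi_M(\mu)$, and carries the list $\langle x^M_\xi \ : \ \xi\in M\cap\lambda\rangle$ onto an initial segment of $\langle e(\alpha,\beta) \ : \ \beta<\lambda\rangle$. Hence
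\begin{equation}\label{eq_Repeat}
\text{if }\langle x^M_\xi \ : \ \xi\in M\cap\lambda\rangle\text{ has a repetition, then it lists all of }\wp(M\cap\mu).
\end{equation}

Now define
\[
X_\xi:=\{\eta<\mu \ : \ \eta\in x^M_\xi\text{ for almost all }M\in S\}.
\]
For fixed $\eta<\mu$ and $\xi<\lambda$, the statement $\eta\in x^M_\xi$ is a property of $\pi_M\restriction\{\eta,\mu,\xi\}$. So by Observation \ref{obs_Basic}(\ref{item_Decide}), almost all $M$ satisfy $\eta\in x^M_\xi\iff\eta\in X_\xi$. By normality, applied first in $\eta$ and then in $\xi$, almost all $M$ satisfy
\begin{equation}\label{eq_Cohere}
x^M_\xi=X_\xi\cap M\quad\text{for every }\xi\in M\cap\lambda.
\end{equation}

Since $2^\mu<|\lambda|$, there are $\xi<\zeta<\lambda$ with $X_\xi=X_\zeta$. Almost all $M$ contain $\xi$ and $\zeta$ and satisfy \eqref{eq_Cohere}. For these $M$ we have $x^M_\xi=x^M_\zeta$, so \eqref{eq_Repeat} and \eqref{eq_Cohere} give the lemma.
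\end{proof}

The two directions of Theorem \ref{thm_Cox} are immediate from the two parts of the next theorem.

\begin{theorem}\label{thm_Local}
Let $\kappa$ be an uncountable cardinal.
\begin{enumerate}
 \item\label{item_Forward} If $\kappa$ is supercompact, then for every $\lambda>\kappa$ some short $(\kappa,\lambda)$-extender is a canonical projection of NS.
 \item\label{item_Backward} Let $\theta\ge\kappa$ be a cardinal and $\mu:=|\wp(\wp_\kappa(\theta))|$. If some short $(\kappa,\lambda)$-extender with $|\lambda|>2^\mu$ is a canonical projection of NS, then $\kappa$ is $\theta$-supercompact.
\end{enumerate}
\end{theorem}
\begin{proof}
For part \ref{item_Forward}, let $\nu:=2^{|\lambda|}$, let $j:V\to N$ witness that $\kappa$ is $\nu$-supercompact, and let $\vec F$ be the $(\kappa,\lambda)$-extender derived from $j$. It is short because $\lambda<j(\kappa)$. Enumerate the pairs $(a,D)$ with $D\in F_a$ as $\langle(a_i,D_i) \ : \ i<\nu\rangle$, allowing repetitions, and set
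\[
S:=\{M\subseteq\nu \ : \ \pi_M\restriction a_i\in D_i\text{ for every }i\in M\}.
\]
The set $j[\nu]$ belongs to $N$, and for each $i<\nu$,
\[
\pi_{j[\nu]}\restriction j(a_i)=(j\restriction a_i)^{-1}\in j(D_i).
\]
Thus $j[\nu]\in j(S)$. For any $f:[\nu]^{<\omega}\to\nu$, the set $j[\nu]$ is closed under $j(f)$, so by elementarity some member of $S$ is closed under $f$. Hence $S$ is stationary in $\wp(\nu)$. The left-to-right implication of \eqref{eq_Proj} holds by fineness. The other implication follows by taking complements, since $F_a$ is an ultrafilter and $S$ is stationary.

For part \ref{item_Backward}, suppose $\NS\restriction S$ canonically projects to the given extender. Let $\langle X_\xi \ : \ \xi<\lambda\rangle$ be given by Lemma \ref{lem_Guess}, and enumerate the subsets of $\wp_\kappa(\theta)$ as $\langle A_\eta \ : \ \eta<\mu\rangle$. For almost all $M\in S$ there is some $\xi\in M\cap\lambda$ with
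\begin{equation}\label{eq_Type}
\{\eta\in M\cap\mu \ : \ M\cap\theta\in A_\eta\}=X_\xi\cap M.
\end{equation}
By Fodor's Lemma, one $\xi$ works for all $M$ in a stationary set $T\subseteq S$. Let
\[
U:=\{A\subseteq\wp_\kappa(\theta) \ : \ M\cap\theta\in A\text{ for almost all }M\in T\}.
\]
By shortness and Observation \ref{obs_Basic}(\ref{item_Small}), $M\cap\theta\in\wp_\kappa(\theta)$ for almost all $M\in T$. So $U$ is a proper filter on $\wp_\kappa(\theta)$, and it inherits fineness and normality from $\NS\restriction T$. It is also $\kappa$-complete. Indeed, if $\gamma<\kappa$ and $B_i\in U$ for $i<\gamma$, then almost all $M\in T$ satisfy $M\cap\theta\in B_i$ for every $i\in M\cap\gamma$, and almost all satisfy $M\cap\gamma=\gamma$ by Observation \ref{obs_Basic}(\ref{item_Ordinal}).

Finally, each $\eta<\mu$ belongs to almost all $M\in T$. So \eqref{eq_Type} gives $A_\eta\in U$ if $\eta\in X_\xi$, and $\wp_\kappa(\theta)\setminus A_\eta\in U$ if $\eta\notin X_\xi$. Thus $U$ is an ultrafilter.
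\end{proof}

This completes the proof of Theorem \ref{thm_Cox}. We record two consequences of the argument.

\begin{corollary}[Cox~\cite{Cox}, Corollary 4.3]
A strong cardinal $\kappa$ that is not supercompact is the critical point of short extenders of arbitrarily large strength that are not canonical projections of NS.
\end{corollary}
\begin{proof}
By Theorem \ref{thm_Local}(\ref{item_Backward}), the short extenders with critical point $\kappa$ that are canonical projections of NS have bounded length. Given $\eta$ above the bound, take $j:V\to N$ with critical point $\kappa$, $j(\kappa)>\eta$ and $V_\eta\subseteq N$. The $(\kappa,j(\kappa))$-extender derived from $j$ is short and has strength at least $\eta$, and its length exceeds the bound.
\end{proof}

For the second corollary only, we use a standard consequence of Kunen's inconsistency theorem (Proposition 23.15 of \cite{Kanamori}): if for every $\theta\ge\kappa$ there is an elementary $j:V\to N$ with critical point $\kappa$ and with $N$ transitive and closed under $\theta$-sequences, then $\kappa$ is supercompact. Here $j(\kappa)>\theta$ is not assumed.

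\begin{corollary}
Theorem \ref{thm_Cox} remains true with the word ``short'' deleted.
\end{corollary}
\begin{proof}
Only the backward direction needs proof. Given a cardinal $\theta\ge\kappa$, repeat the proof of Theorem \ref{thm_Local}(\ref{item_Backward}) with $\wp(\theta)$ in place of $\wp_\kappa(\theta)$ and with $\mu:=|\wp(\wp(\theta))|$. Shortness is no longer needed, and we obtain a normal, fine, $\kappa$-complete ultrafilter $U$ on $\wp(\theta)$. By Observation \ref{obs_Basic}(\ref{item_Small}), applied to $\kappa$, this ultrafilter concentrates on sets $x$ with $|x\cap\kappa|<\kappa$. Being fine, it is therefore not $\kappa^+$-complete, so its ultrapower map $j_U$ has critical point $\kappa$. By normality and fineness the identity function represents $j_U[\theta]$, so the ultrapower is closed under $\theta$-sequences. The fact quoted above now applies.
\end{proof}

\section{Questions}

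The pigeonhole step of Lemma \ref{lem_Guess} needs an extender of length at least $(2^\mu)^+$. Under GCH, for regular $\theta\ge\kappa$, Theorem \ref{thm_Local} therefore obtains $\theta$-supercompactness from length $\theta^{+++}$. We do not know whether this can be improved in general.

\begin{question}
Assume GCH, and let $\theta>\kappa$ be regular. If some short $(\kappa,\theta^{++})$-extender is a canonical projection of NS, must $\kappa$ be $\theta$-supercompact?
\end{question}

\begin{thebibliography}{9}

\bibitem{AS}
G.~Audrito and S.~Steila, \emph{Generic large cardinals and systems of filters}, J. Symb. Log. \textbf{82} (2017), 860--892; arXiv:1511.05326.

\bibitem{Burke}
D.~R. Burke, \emph{Precipitous towers of normal filters}, J. Symbolic Logic \textbf{62} (1997), 741--754.

\bibitem{Cox}
S.~D. Cox, \emph{On the universality of the nonstationary ideal}, Math. Log. Q. \textbf{64} (2018), 103--117; arXiv:1704.05791. Statement numbers refer to the arXiv version.

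\bibitem{FM}
M.~Foreman and M.~Magidor, \emph{Large cardinals and definable counterexamples to the continuum hypothesis}, Ann. Pure Appl. Logic \textbf{76} (1995), 47--97.

\bibitem{Kanamori}
A.~Kanamori, \emph{The higher infinite}, 2nd ed., Springer, Berlin, 2003.

\bibitem{Magidor}
M.~Magidor, \emph{Combinatorial characterization of supercompact cardinals}, Proc. Amer. Math. Soc. \textbf{42} (1974), 279--285.

\bibitem{Viale}
M.~Viale, \emph{Guessing models and generalized Laver diamond}, Ann. Pure Appl. Logic \textbf{163} (2012), 1660--1678; arXiv:1012.2212.

\end{thebibliography}

\end{document}
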